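# The exactness of quasitoposes: pushouts along all monomorphisms, and a completeness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner and Lack characterized the categories whose pullbacks and pushouts along *regular* monomorphisms behave as in a quasitopos. They left aside pushouts along *all* monomorphisms. We settle that case. A small category has a full structure-preserving embedding into a quasitopos if and only if these pushouts are stable under pullback and monomorphisms are stable under pushout. We also give an embedding criterion for arbitrary colimits, and a Deligne-type theorem which reduces exactness statements about quasitoposes to statements about sets with one infinitary relation. Infinite arity is necessary.

## 1. Introduction

A *mono-pushout* is a pushout square

$$\begin{array}{ccc} C&\xrightarrow{\ f\ }&B\\ {\scriptstyle m}\downarrow\ &&\ \downarrow{\scriptstyle n}\\ A&\xrightarrow{\ g\ }&D\end{array}\tag{$*$}$$

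in which $m$ is monic. A colimit is *stable* if pulling it back along any map into its vertex gives a colimit. A functor is *adhesive* if it preserves pullbacks and mono-pushouts.

### Previous results

Adhesive categories [LS] are a standard setting for graph rewriting. Important examples such as simple graphs are not adhesive, but are quasitoposes [JLS]. This raises the question of which elementary axioms make a small category with pullbacks embed fully in a topos or a quasitopos, preserving pullbacks and the relevant pushouts. Three of the four cases are known.

| Pushouts along | Topos | Quasitopos |
|---|---|---|
| regular monos | van Kampen: *rm-adhesive* [GL1, Thm. C] | stable and pullbacks: *rm-quasiadhesive* [GL1, Thm. D] |
| all monos | van Kampen: *adhesive* [L] | left open |

Garner and Lack write that they "have nothing to say about the categories with pullbacks, pushouts along *all* monomorphisms, and the exactness conditions holding in a quasitopos" [GL1, §1]. I know of no later treatment. The recent formalization [AHP] covers the other three cases.

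The topos column has been extended to $\mathcal M,\mathcal N$-adhesive categories by Castelnovo and Miculan [CM]. It has also been extended to arbitrary classes of colimits by Garner and Lack [GL2], using Kock's postulated colimits [K]. For toposes, the theorems of Deligne [D] and Freyd [F] further allow finitary exactness properties to be checked in $\mathbf{Set}$.

### New results

Call a category with pullbacks and pushouts along monos **mono-quasiadhesive** if it satisfies:

* **(Q1)** Mono-pushouts are stable.
* **(Q2)** In every mono-pushout $(*)$, the map $n$ is monic.

For a set $I$, let $\mathbf{Rel}_I$ be the category whose objects are families of sets $(V_i)_{i\in I}$, the *sorts*, with a relation $E\subseteq\prod_iV_i$. Morphisms are families of functions preserving the relation. Thus $\mathbf{Rel}_\emptyset$ is the two-element chain. A *bimorphism* is a map that is monic and epic.

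**Theorem A.** *For a small category $\mathcal C$ with pullbacks and pushouts along monos, the following are equivalent.*

1. *$\mathcal C$ is mono-quasiadhesive.*
2. *Mono-pushouts are stable and van Kampen up to bimorphism. That is, suppose a commutative cube has bottom face $(*)$, pullbacks as its faces over $m$ and $f$, and a pushout $(C',A',B',D')$ as its top face. Then $A'\to A\times_DD'$ and $B'\to B\times_DD'$ are bimorphisms.*
3. *$\mathcal C$ has a fully faithful adhesive functor into a Grothendieck quasitopos.*
4. *$\mathcal C$ has a faithful conservative adhesive functor into a product of categories $\mathbf{Rel}_I$.*
5. *$\mathcal C$ has a conservative adhesive functor into a quasitopos.*

Call a family of maps with common codomain **dense** if all its pullbacks are jointly epic. Let $X:\mathcal J\to\mathcal C$ have a cocone with vertex $D$. Each zigzag
$$z=(i=i_0\leftarrow j_1\to i_1\leftarrow\cdots\leftarrow j_r\to i_r=i'),\qquad r\ge1,$$
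in $\mathcal J$, with identities allowed, gives a map
$$X_z:=X_{j_1}\times_{X_{i_1}}\cdots\times_{X_{i_{r-1}}}X_{j_r}\longrightarrow X_i\times_DX_{i'} .$$
These maps form the *zigzag family* of $(i,i')$. The next result is the quasitopos counterpart of the criterion of [K, GL2].

**Theorem B.** *Let $\mathcal C$ be small with pullbacks, and let $\Phi$ be a class of cocones on small diagrams in $\mathcal C$. There is a fully faithful, pullback-preserving functor from $\mathcal C$ to a Grothendieck quasitopos sending $\Phi$ to colimits if and only if every cocone in $\Phi$ is a stable colimit with dense zigzag families.*

An **atomic condition** on a finite diagram says one of the following:

* two composites are equal;
* a map is invertible, monic, epic, a regular mono, or a regular epi;
* a finite cone is a limit;
* a cocone is a finite coproduct, a mono-pushout, or the coequalizer of an equivalence relation.

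A **Horn statement** says that every diagram of a given finite shape satisfying finitely many given atomic conditions satisfies a further one.

**Theorem C.**

1. *A Horn statement holds in every elementary quasitopos if and only if it holds in $\mathbf{Rel}_\omega$ and in the two-element chain.*
2. *Some Horn statement holds in every topos and every category of all structures for a finitary relational signature, but fails in $\mathbf{Rel}_\omega$.*

Finally, the obvious candidate for the missing axioms, "rm-quasiadhesive plus (Q1)", is too weak.

**Theorem D.** *There is a locally finitely presentable, locally cartesian closed, rm-adhesive category in which (Q2) fails.*

An earlier example of Adámek and Rosický (see [GL1, §3]) has stable colimits, but is not even rm-quasiadhesive.

**Method.** We use the key idea of [CM, §§4, 6], which goes back to [L, GL1]. Effective unions decompose the kernel pair of $g$ into the diagonal and the kernel pair of $f$, and this forces sheaves to send $(*)$ to a pullback. Those arguments require $(*)$ to be a pullback, which fails here. Lemma 3.3 shows that (Q2) yields both the pullback property and the decomposition up to bimorphism.

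## 2. Preliminaries

Dense families are closed under pullback and composition. A **cover** is a finite dense family, possibly empty, none of whose pullbacks factors through a non-invertible mono. The coprojections of a stable finite colimit form a cover. So does $\{g,n\}$ when $(*)$ is stable.

A *quasitopos* is a finitely complete, finitely cocomplete, locally cartesian closed category with a classifier $\Omega$ for strong monos. Its colimits and epis are stable, and its initial object is strict. A *Grothendieck quasitopos* is a category of $j$-sheaves that are $k$-separated, for topologies $j\subseteq k$ on a small category. It is a quasitopos, and is reflective in the presheaf category [BP, GL3].

The category $\mathbf{Rel}_I$ is an example. It consists of the separated presheaves on the poset $I\cup\{\top\}$, with $I$ discrete and covering $\top$. Limits are computed separately on each sort and on the relation. Colimits are computed on each sort, with the union of the images as relation. Monos and epis are the sortwise injections and surjections. Regular monos are the monos whose domain carries the induced relation. Regular epis are the epis that are surjective on the relation.

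The following facts are presumably folklore.

**Lemma 2.1.** *A quasitopos is mono-quasiadhesive. Moreover, if $q:X\to Y$ is the coequalizer of an equivalence relation $R$ in a quasitopos, then $R\to X\times_YX$ is epic.*

*Proof.* For a subobject $S$ of $Z$, let its closure $\bar S$ be the equalizer of its cokernel pair. Closure is monotone, commutes with pullback, and fixes regular subobjects. Pulling back to $\bar S$ shows that $S\to\bar S$ is epic. Hence $S\cap T\to\bar S\cap\bar T$ is epic, so closure preserves binary meets.

(Q1) is clear. For (Q2), consider $(*)$. The graph $\Gamma$ of $f$ is a regular subobject of $C\times B$, so its closure in $A\times B$ pulls back along $m\times1$ to $\Gamma$. Let $h:A\to\Omega^B$ classify that closure, and let $\sigma:B\to\Omega^B$ classify the diagonal. Then $hm=\sigma f$, so $\sigma$ factors through $n$. Maps with the same graph are equal, so $\sigma$ is monic. Therefore $n$ is monic.

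Finally, the properties of closure show that $\bar R$ is an equivalence relation. It is therefore the kernel pair of the map $X\to\Omega^X$ classifying it. This map factors through $q$, so $R\le X\times_YX\le\bar R$. Thus $R\to X\times_YX$ is a pullback of the epi $R\to\bar R$. ∎

## 3. The kernel pair lemma

In this section $\mathcal C$ is mono-quasiadhesive.

**Lemma 3.1.** *Bimorphisms are stable under pullback, hence dense.*

*Proof.* A mono $e$ is epic exactly when the square with sides $e,e,1,1$ is a pushout. Apply (Q1). ∎

**Lemma 3.2** (effective unions; cf. [GL1, Prop. 2.4]). *Let $X_1,X_2$ be subobjects of $X$ with intersection $X_0$. Then $U=X_1+_{X_0}X_2\to X$ is monic.*

*Proof.* Write $u_i:X_i\to U$ for the coprojections. Pull the pushout back along $U\times_XX_1\to U$. The span becomes $X_1\leftarrow X_0\xrightarrow{1}X_0$, so $(u_1,1):X_1\to U\times_XX_1$ is invertible. The same holds for $X_2$.

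Now pull the pushout back along the second projection $U\times_XU\to U$. This shows that the maps $(u_i,u_i):X_i\to U\times_XU$ are jointly epic. Hence the two projections are equal. ∎

**Lemma 3.3.** *For every mono-pushout $(*)$:*

(a) *the comparison $e=(m,f):C\to A\times_DB$ is a bimorphism;*

(b) *the diagonal $\delta:A\to A\times_DA$ and $m\times m:C\times_BC\to A\times_DA$ form a dense family.*

*Proof.* Put $K=A\times_DA$, $H=A\times_DC$ and $N=A\times_DB$. The projection $p:N\to A$ is monic by (Q2), and $pe=m$.

The subobjects $\delta:A\to K$ and $1\times m:H\to K$ have intersection $C$, with projections $m$ and $(m,1)$. Let $W=A+_CH$. By Lemma 3.2, the induced map $w:W\to K$ is monic. The map $H\to W$ is monic, so we may form $W'=W+_HN$. We obtain

$$\begin{array}{ccccc} H&\longrightarrow&W&\xrightarrow{\ w\ }&K\\ {\scriptstyle 1\times f}\downarrow\quad&&\downarrow&&\ \downarrow{\scriptstyle p_1}\\ N&\longrightarrow&W'&\xrightarrow{\ w'\ }&A,\end{array}$$

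with bottom composite $p$. The outer rectangle is the pullback of $(*)$ along $g$, so it is a pushout. The left square is a pushout, hence so is the right square.

By (Q2), $w'$ is monic. It has the section $A\to W\to W'$, because $p_1\delta=1$. So **$w'$ is invertible**.

Pasting the pushouts defining $W$ and $W'$ shows that $W'$ is the pushout of $m$ and $e$. Therefore

$$\begin{array}{ccc} C&\xrightarrow{\ e\ }&N\\ {\scriptstyle m}\downarrow\ &&\ \downarrow{\scriptstyle p}\\ A&\xrightarrow{\ 1\ }&A\end{array}$$

is a mono-pushout. Its pullback along the mono $p$ has sides $e,e,1,1$, so $e$ is epic. It is monic since $pe=m$. This proves (a), for every mono-pushout.

Now apply (a) to the right square of the first diagram. Since $w'$ is invertible, its comparison map $W\to K\times_AW'\cong K$ is $w$. So $w$ is a bimorphism, and hence dense. The pair $\{A\to W,\ H\to W\}$ is dense by (Q1). The map $m\times 1:C\times_BC\to H$ is the pullback of $e$ along $1\times f$, so it is dense too. Composing these families gives (b). ∎

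**Corollary 3.4.** *Mono-quasiadhesive categories are rm-quasiadhesive. A category is adhesive if and only if it is mono-quasiadhesive and all its bimorphisms are invertible.*

*Proof.* If $m=pe$ is a regular mono, the epi $e$ is invertible, so $(*)$ is a pullback. If all bimorphisms are invertible, all mono-pushouts are stable and are pullbacks. This characterizes adhesive categories [GL1, Thm. A]. Conversely, adhesive categories satisfy (Q1) and (Q2), and their monos are regular [LS]. ∎

## 4. Proof of Theorem B

**Sufficiency.** Let $j$ be the canonical topology on $\mathcal C$. A sieve belongs to $j$ when every representable satisfies the sheaf condition for all its pullbacks. Let $k$ consist of the sieves all of whose pullbacks are jointly epic. Then $k$ is a topology and $j\subseteq k$.

Let $\mathcal Q$ be the category of $k$-separated $j$-sheaves. It contains the representables, so Yoneda gives a fully faithful, limit-preserving functor $\mathcal C\to\mathcal Q$. It remains to show that each $F\in\mathcal Q$ sends each cocone $(X_i\to D)$ in $\Phi$ to a limit.

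The cocone generates a $j$-covering sieve. Indeed, each of its pullbacks is a colimit, and a matching family in a representable gives a cocone.

Let $(x_i\in FX_i)$ be compatible with the arrows of the diagram. The restrictions of $x_i$ and $x_{i'}$ to $X_i\times_DX_{i'}$ agree on every $X_z$. They are therefore equal, because the zigzag family is dense and $F$ is $k$-separated. Since $F$ is a $j$-sheaf, the $x_i$ glue to a unique element of $FD$.

**Necessity.** Let $Y:\mathcal C\to\mathcal Q$ be as in the theorem, where $\mathcal Q$ is given by topologies $j\subseteq k$ on some small category. Colimits in $\mathcal Q$ are stable, and $Y$ preserves pullbacks and reflects colimits. So the cocones in $\Phi$ are stable colimits.

The associated sheaf functor $a:\mathcal Q\to\mathrm{Sh}(k)$ preserves finite limits. It preserves colimits, being left adjoint to the inclusion. It is faithful, because objects of $\mathcal Q$ are $k$-separated.

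Zigzag families of colimits are jointly epic in $\mathbf{Set}$. The same then holds in presheaf categories and, by sheafification, in $\mathrm{Sh}(k)$, where jointly epic families are dense. The faithful pullback-preserving functor $aY$ reflects density. ∎

## 5. Representation by relations

In this section $\mathcal C$ is any small category with pullbacks, and $\kappa=\max(\aleph_0,|\mathrm{Mor}\,\mathcal C|)$.

A functor $P:\mathcal C\to\mathbf{Set}$ is *flat* if its category of elements is cofiltered. Equivalently, it is a filtered colimit of representables. Flat functors preserve all finite limits that exist, and are closed under filtered colimits. Let $\mathcal F$ be the class of flat functors with at most $\kappa$ elements in total.

Call $P\in\mathcal F$ an **edge functor** if it sends covers to jointly surjective families. Call it a **vertex functor** if it does so for all finite dense families. Vertex functors are edge functors. The next proof adapts Deligne's construction of points [D].

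**Lemma 5.1.** *Let $P\in\mathcal F$.*

(a) *If $x\ne y$ in $PX$, there is a map $\theta$ from $P$ to a vertex functor with $\theta x\neq\theta y$.*

(b) *If $h:X\to Y$ is monic and $x\in PY$ is outside the image of $Ph$, there is a map $\theta:P\to P'$ to an edge functor with $\theta x$ outside the image of $P'h$.*

*Proof.* A *task* consists of an element $t\in PU$ and a finite family $(u_a:U_a\to U)$, which is dense in case (a) and a cover in case (b). We first handle one task.

Let $\mathcal V$ be the slice of the category of elements of $P$ over $(U,t)$. It is cofiltered, and $P=\operatorname{colim}_{V\in\mathcal V^{op}}\mathcal C(V,-)$. Put
$$P_a=\operatorname{colim}_{V\in\mathcal V^{op}}\mathcal C(V\times_UU_a,-).$$
Then $P_a\in\mathcal F$, and the canonical map $\theta_a:P\to P_a$ sends $t$ into the image of $P_a(u_a)$. We claim that some $\theta_a$ preserves the required inequality or non-membership.

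In case (a), suppose $\theta_ax=\theta_ay$ for every $a$. The family is finite and $\mathcal V$ is cofiltered. So $x,y$ have representatives $V\rightrightarrows X$ at a single stage which agree on every $V\times_UU_a$. By density these representatives are equal, a contradiction.

In case (b), suppose every $\theta_ax$ lies in the image of $P_ah$. Then $x$ has a representative $V\to Y$ whose restriction to each $V\times_UU_a$ factors through $h$. The pulled-back cover thus factors through the mono $V\times_YX\to V$, which must be invertible. So $x$ is in the image of $Ph$, a contradiction. Both arguments also apply to an empty family, and show that no such task occurs.

There are at most $\kappa$ tasks for $P$. Well-order them and handle their images successively, taking colimits at limit stages. The inequality or non-membership persists in directed colimits, and a completed task stays completed. We obtain $P\to P^+$ with $P^+\in\mathcal F$, in which all tasks from $P$ are completed. The colimit of $P\to P^+\to P^{++}\to\cdots$ has the required properties. ∎

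**Proposition 5.2.** *There is a jointly faithful, jointly conservative set of functors $F:\mathcal C\to\mathbf{Rel}_I$, each with $I=\emptyset$ or $I=\kappa$, such that each $F$:*

1. *preserves all finite limits that exist;*
2. *sends finite dense families to families jointly surjective on every sort;*
3. *sends covers to families jointly surjective on the relation.*

*If $\mathcal C$ is mono-quasiadhesive, these functors are adhesive.*

*Proof.* Fix an edge functor $P$. For each object $X$ and each pair $x\ne y$ in $PX$, choose a map to a vertex functor as in Lemma 5.1(a). This gives a jointly injective family $(P\to Q_i)_{i\in I}$ with $|I|\le\kappa$. If $I$ is nonempty, repeat members so that $I=\kappa$. Define
$$F_P(X)=\Bigl((Q_iX)_{i\in I},\ \ PX\subseteq\textstyle\prod_iQ_iX\Bigr).$$
Properties 1–3 follow from the definitions.

For distinct maps $x,y:Y\to X$, apply Lemma 5.1(a) to $\mathcal C(Y,-)$. This gives an edge functor $P$ with $Px\ne Py$. For a non-invertible mono $h:X\to Y$, apply Lemma 5.1(b) to $1_Y\in\mathcal C(Y,Y)$. This gives an edge functor $P$ with $Ph$ not surjective.

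The corresponding functors $F_P$ are jointly faithful and detect invertibility of monos. If they all invert a map $h:X\to Y$, they invert the mono $X\to X\times_YX$. So $h$ is monic, and therefore invertible.

Now suppose $\mathcal C$ is mono-quasiadhesive. Consider $(*)$ and a vertex functor $Q$. The maps $Qm$ and $Qn$ are injective, and $Qg,Qn$ are jointly surjective. By Lemma 3.3(a), an element of $QA$ sent into $QB$ lies in $QC$. By Lemma 3.3(b), distinct elements of $QA$ with the same image lie in $QC$. Hence
$$QD\cong QB\sqcup(QA\setminus QC),$$
so $Q$ preserves $(*)$. Since $\{g,n\}$ is a cover, the relation of $F_P(D)$ is the union of the images of those of $F_P(A)$ and $F_P(B)$. Thus $F_P$ preserves $(*)$. ∎

## 6. Proof of Theorem A

**(1)⇒(3).** By Theorem B, it suffices to show that the zigzag families of $(*)$ are dense.

* For $(A,B)$ and $(B,A)$, use Lemmas 3.3(a) and 3.1.
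* For $(A,A)$, use Lemma 3.3(b). Its two maps come from the identity zigzag and from $A\leftarrow C\to B\leftarrow C\to A$.
* For $(B,B)$, the diagonal is invertible by (Q2).
* For a pair involving $C$, pull back along $m$ the family with $A$ in place of $C$. This extends each zigzag by $C\xleftarrow{1}C\to A$ at the relevant end.

**(1)⇒(4)** is Proposition 5.2. Each of (3) and (4) implies (5).

**(5)⇒(1).** A conservative adhesive functor reflects monos, since it preserves kernel pairs. A commutative square with $m$ monic whose image is a pushout is itself a pushout, because the comparison from the actual pushout is inverted. So (Q1) and (Q2) are inherited from the quasitopos, where they hold by Lemma 2.1.

**(4)⇒(2).** Stability follows from (4)⇒(1). The sorts give a jointly faithful family of adhesive functors $\mathcal C\to\mathbf{Set}$. The top face of the cube is a mono-pushout, and $\mathbf{Set}$ is adhesive. So these functors invert both comparison maps. A jointly faithful family reflects monos and epis.

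**(2)⇒(1).** Take the cube with $C'=A'=C$ and $B'=D'=B$, and vertical maps $1_C,m,1_B,n$. Then the diagonal $B\to B\times_DB$ is epic. It is a split mono, hence invertible, so $n$ is monic. ∎

## 7. Proof of Theorem C

**Part 1.** Both test categories are quasitoposes, which gives one direction. For the other, suppose a Horn statement fails in a quasitopos. The quasitopos axioms and the atomic conditions are first-order in the language of categories. By Löwenheim–Skolem, the statement fails in a countable quasitopos $\mathcal C$.

Take the functors $F$ of Proposition 5.2, with $\kappa=\omega$. Each preserves all atomic conditions:

* It preserves finite limits, hence monos and regular monos.
* It preserves mono-pushouts, by Lemma 2.1 and Proposition 5.2.
* Epis in $\mathcal C$ are dense and regular epis are covers, so both are preserved.
* The initial object $0$ is strict, so the empty family covers it and $F(0)$ is initial. Binary coproducts are mono-pushouts under $0$, so they are preserved.
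* Let $q$ be the coequalizer of an equivalence relation $R$. Then $Fq$ is a regular epi, and $FR$ maps epically to its kernel pair by Lemma 2.1. So $Fq$ is the coequalizer of $FR$.

The family also jointly reflects all atomic conditions. For equations, monos and epis this follows from faithfulness. For isomorphisms, finite limits, and hence equivalence relations, it follows from conservativity. For the listed colimits, apply conservativity to the comparison map from the actual colimit. Finally, a map is a regular epi exactly when it is the coequalizer of its kernel pair. A mono is regular exactly when it is the equalizer of its cokernel pair.

Consequently some $F$ sends the counterexample to a counterexample in $\mathbf{Rel}_\omega$ or $\mathbf{Rel}_\emptyset$.

**Part 2.** Consider the following statement.

> Let $s:X\to X$, and let $L\le K\le Z$ be subobjects of $X$ with $K$ regular. Suppose that $L\le s^{-1}L$, that $s^{-1}Z\le Z$, and that $K\cup s^{-1}L\to X$ is epic. Then $Z\to X$ is invertible.

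It is a Horn statement, since the union is a mono-pushout over a pullback.

In a topos, $X=K\cup s^{-1}L\le Z\cup s^{-1}Z=Z$, so the statement holds.

Now consider structures for a finitary relational signature, with any number of sorts. Epis are surjective, so an element outside $K$ is sent by $s$ into $L$. It then stays in $L\le K$ under iteration. Thus the orbit of every element eventually remains in $K$.

Given a related tuple $\bar x$ of $X$, finiteness yields $t$ such that all entries of $s^t\bar x$ lie in $K$. Since $K$ is an induced substructure, $s^t\bar x$ is related in $K$, hence in $Z$. Applying $s^{-1}Z\le Z$ repeatedly shows that $\bar x$ is related in $Z$. The same argument applies to elements, so $Z=X$.

In $\mathbf{Rel}_\omega$, let every sort of $X$ be $\mathbb N$, let the relation consist of the constant sequences, and let $s$ be the successor map. Put
$$L_i=\{v:v>i\},\qquad K_i=\mathbb N\setminus\{i\},\qquad Z_i=\mathbb N,$$
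all with the empty relation. No constant sequence lies in $\prod_iK_i$, so $K$ is regular. We have $s^{-1}Z=Z$ and $(s^{-1}L)_i=\{v:v\ge i\}$. All hypotheses hold, but $Z\ne X$. ∎

Theorem C makes no claim about arbitrary coequalizers, exponentials, or the classifier $\Omega$.

## 8. Proof of Theorem D

We construct a reflection whose units are stable under pullback. Such reflections are a known source of locally cartesian closed categories [GL3].

**The category.** Work with presheaves on a skeleton of the nonempty finite sets. Let $I=y(2)$ be the representable on the two-element set. It has two global points, and $X^I(n)=X(n\times2)$. In particular, $(-)^I$ preserves limits and colimits. Write $cX\subseteq X^I$ for the subpresheaf of constant maps.

Let $\mathcal S$ be the category of triples $(X,R,S)$, where $R,S\subseteq X^I$ are subpresheaves containing $cX$. Morphisms are presheaf maps preserving $R$ and $S$. Limits are computed separately on $X,R,S$. Colimits are computed on $X$, with $R$ and $S$ the unions of the images. Colimits and images of presheaves are stable, so colimits in $\mathcal S$ are stable.

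Let $\mathcal T\subseteq\mathcal S$ be the full subcategory defined by
$$R\cap S=cX.$$
It is closed under limits. It is the category of models of a many-sorted finitary universal Horn theory, since constancy of an element of $X(n\times2)$ is an equation. So $\mathcal T$ is locally finitely presentable.

**Colimits in $\mathcal T$ are stable.** Let $G\subseteq I^I$ be the union of $cI$ and the global element $\mathrm{id}_I$. Put $J=(I,G,G)$. Call a map of $\mathcal S$ a *$\mathcal T$-equivalence* if it induces a bijection on maps into each object of $\mathcal T$.

Every projection $\pi_Z:Z\times J\to Z$ is a $\mathcal T$-equivalence. To see this, let $\varphi:Z\times J\to X$ with $X\in\mathcal T$. For each element $z$ of $Z$, the pair (constant at $z$, $\mathrm{id}_I$) belongs to both relations of $Z\times J$. So $\varphi(z,-)$ is constant. Thus $\varphi$ factors through $\pi_Z$, and the unique factor is its restriction along a point $1\to J$.

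Let $\mathcal W$ be the class of maps all of whose pullbacks are $\mathcal T$-equivalences. It contains every $\pi_Z$, because their pullbacks have the same form. It is closed under coproducts, pushouts and countable composites, because colimits in $\mathcal S$ are stable.

Give $y(n)$ the relations consisting only of constants. For $X\in\mathcal S$, each $t\in(R\cap S)(n)$ defines a morphism $y(n)\times J\to X$. Push out the coproduct of the projections $\pi_{y(n)}$ along all these morphisms. This gives a map $X\to X_1$ in $\mathcal W$ which makes every such $t$ constant. Iterate $\omega$ times, and call the colimit $LX$.

An element of $R\cap S$ in $LX$ comes from an element of $R\cap S$ at a finite stage, so it is constant. Thus $LX\in\mathcal T$, and $X\to LX$ is a reflection belonging to $\mathcal W$.

Now let $(A_\alpha)$ be a diagram in $\mathcal T$ with colimit $D$ in $\mathcal S$. Its colimit in $\mathcal T$ is $LD$. For $Z\to LD$ in $\mathcal T$, the diagram $(Z\times_{LD}A_\alpha)$ has colimit $Z\times_{LD}D$ in $\mathcal S$. The projection from this object to $Z$ is a $\mathcal T$-equivalence, so the colimit in $\mathcal T$ is $Z$. Hence colimits in $\mathcal T$ are stable. By the adjoint functor theorem, $\mathcal T$ is locally cartesian closed.

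**$\mathcal T$ is rm-adhesive.** If $m:C\to A$ is a regular mono in $\mathcal T$, then $C$ is a subpresheaf of $A$ with the induced relations. Let $f:C\to B$ be in $\mathcal T$, and form the pushout $D$ in $\mathcal S$. At each object of the site,
$$R_D=R_B\sqcup(R_A\setminus C^I),\qquad S_D=S_B\sqcup(S_A\setminus C^I),$$
inside $D^I=B^I\sqcup(A^I\setminus C^I)$. So $R_D\cap S_D$ consists of constants, and $D\in\mathcal T$.

The functors $\mathcal T\to\mathbf{Set}$ given by $X(n)$, $R(n)$ and $S(n)$ therefore preserve pushouts along regular monos. They also preserve pullbacks and are jointly conservative. Regular monos are stable under pullback, so these pushouts inherit the van Kampen property from $\mathbf{Set}$.

**(Q2) fails.** Consider the span of monos in $\mathcal T$
$$(I,G,cI)\longleftarrow(I,cI,cI)\longrightarrow(I,cI,G).$$
Its pushout in $\mathcal S$ is $J$. Since $J\to1$ is a $\mathcal T$-equivalence, its pushout in $\mathcal T$ is $1$. But $(I,cI,G)\to1$ is not monic, because its domain has two global points. ∎

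Closing this span under finite limits and finite colimits gives an essentially small rm-adhesive category satisfying (Q1). By Theorem A, it has no conservative adhesive functor to any quasitopos. Conversely, abelian groups satisfy (Q2) but not (Q1). The two axioms are therefore independent.
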